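\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\str}{\mathrm{Str}}
\newcommand{\udhl}{\mathrm{UDHL}}
\newcommand{\con}{^{\smallfrown}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The uniform density Halpern--L\"auchli Theorem]{A short proof of the uniform density Halpern--L\"auchli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short counting proof of the uniform finite density Halpern--L\"auchli Theorem of Dodos, Kanellopoulos and Tyros, in the following quantitative form.
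\medskip

\noindent\textit{Let $T_1,\dots,T_d$ be homogeneous trees with branching numbers $b_1,\dots,b_d$, let $k\geq 1$ and $0<\ee\leq 1$, and put $K=2\ee^{-1}\prod_i b_i^{b_i+k}$. A subset of the level product of these trees which has density at least $\ee$ on at least $3K\log_2K$ levels contains the level product of strong subtrees of height $k$ with a common level set.}
\medskip

\noindent The only tools are Jensen's inequality and the inequality of arithmetic and geometric means. The original bounds were of Ackermann type in $d$. The present one is exponential in $k$, which is unavoidable when $d\geq 2$ and $\ee\leq 1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and the main result}

The Halpern--L\"auchli Theorem \cite{HL} is the basic pigeonhole principle for products of trees. It concerns the \textit{level product}
\[ \bigcup_{n} T_1(n)\times\dots\times T_d(n) \]
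of uniquely rooted, finitely branching trees $T_1,\dots,T_d$ without maximal nodes, where $T_i(n)$ is the $n$-th level of $T_i$. Whenever this set is finitely colored, one color class contains the level product of infinite strong subtrees with a common level set. (The definitions are recalled in \S 2.)

A uniquely rooted tree is \textit{homogeneous}, with \textit{branching number} $b\geq 2$, if each of its nodes has exactly $b$ immediate successors. For such trees Laver conjectured a density version of the theorem, and this was proved by Dodos, Kanellopoulos and Karagiannis \cite{DKK}. Dodos, Kanellopoulos and Tyros \cite{DKT1} then obtained a finite version in which only the number of dense levels matters, and not their position. Our purpose is to give a short proof of their result.

\begin{thm}[{\cite[Theorem 3]{DKT1}}] \label{t1}
Given integers $d,k\geq 1$ and $b_1,\dots,b_d\geq 2$ and a real $0<\ee\leq 1$, there is an integer $N$ for which the following holds. Let $T_1,\dots,T_d$ be homogeneous trees with branching numbers $b_1,\dots,b_d$, let $L\subseteq\nn$ be finite with $|L|\geq N$, and let $D$ be a subset of the level product of the trees such that
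\[ |D\cap (T_1(n)\times\dots\times T_d(n))|\geq \ee\,|T_1(n)\times\dots\times T_d(n)| \qquad (n\in L). \]
Then $D$ contains the level product of strong subtrees $S_1,\dots,S_d$ of $T_1,\dots,T_d$ which have height $k$ and a common level set.
\end{thm}

As in \cite{DKT1}, we write $\udhl(b_1,\dots,b_d|k,\ee)$ for the least such $N$. Throughout the paper we set
\begin{equation} \label{eBM}
B=\prod_{i=1}^d b_i \quad\text{and}\quad M=\prod_{i=1}^d b_i^{b_i}.
\end{equation}
Our proof gives the following estimate.

\begin{thm} \label{t2}
With $K=2MB^k/\ee$ we have $\udhl(b_1,\dots,b_d|k,\ee)\leq 3K\log_2K$.
\end{thm}

\subsection{Related work}

The case of one tree goes back to Furstenberg and Weiss \cite{FW}. Pach, Solymosi and Tardos \cite{PST} found a short counting argument for it, which gives a bound linear in $k$. For $d=1$ this is better than Theorem \ref{t2}.

For general $d$ we know of two earlier proofs. The one in \cite{DKT1} is a double induction on $d$ and $k$. It combines a density increment argument with repeated use of Milliken's Theorem \cite{Mi}, and its bounds are of Ackermann type in $d$. The other deduces Theorem \ref{t1} from the finite density Carlson--Simpson Theorem \cite[Theorem B]{DKT2}, a deeper result which also implies the density Hales--Jewett Theorem; see the monograph \cite{DK} for this circle of ideas. The proof below needs no induction on the number of trees, no density increment and no partition theorem. Fish and Skinner \cite{FS} have recently used counting arguments in products of trees, but the configurations they find need not be products of subtrees.

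Several ingredients of our proof are borrowed. The lower bound for the number of boxes in Lemma \ref{l3}(i) is the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{E}. Inequality \eqref{eGCS} is an easy relative, for nonnegative functions, of the Gowers--Cauchy--Schwarz inequality for box norms (see \cite{G}). Tracking a bounded quantity which grows under refinement is the energy method of Szemer\'edi \cite{Sz}. The idea of gaining a constant factor at each node of $D$, by comparing the node with its immediate successors, appears for one tree in \cite[Lemma 3]{PST}. What we add is Lemma \ref{l3}(ii), which makes such a comparison possible for products, and its use in Lemma \ref{l4}.

\subsection{Organization of the paper}

Notation is fixed in \S 2 and the argument is outlined in \S 3. Its two steps are carried out in \S 4 and \S 5, and Theorems \ref{t1} and \ref{t2} are deduced in \S 6. An appendix, which is not needed for the proof, contains an exponential lower bound.

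\section{Background material}

We write $\nn=\{0,1,\dots\}$ and $[b]=\{0,\dots,b-1\}$. The symbol $\ave_{x\in X}$ denotes the average over a nonempty finite set $X$. Random elements of finite sets are always chosen uniformly.

\subsection{Trees and level products}

Fix $b_1,\dots,b_d\geq 2$. Up to isomorphism, $T_i$ is the set of finite sequences in $[b_i]$, ordered by end-extension. The length of a node $t$ is $|t|$, and its immediate successors are the nodes $t\con p$ with $p\in[b_i]$. Put
\[ \Omega=[b_1]\times\dots\times[b_d], \qquad \otimes\bfT(n)=T_1(n)\times\dots\times T_d(n), \]
so that $|\Omega|=B$. The level product $\otimes\bfT=\bigcup_n\otimes\bfT(n)$ is itself a tree, namely the tree of finite sequences in $\Omega$. We denote its root by $\varnothing$. The immediate successors of $\bft=(t_1,\dots,t_d)$ are the nodes $\bft\con\omega=(t_1\con\omega_1,\dots,t_d\con\omega_d)$ with $\omega\in\Omega$, and $|\bft|$ is the common length of the $t_i$.

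\subsection{Strong subtrees}

Let $A=\{a_0<\dots<a_{h-1}\}$ be a nonempty subset of $\nn$. A \textit{strong subtree} of $T_i$ with \textit{level set} $A$ is a set $S=S(0)\cup\dots\cup S(h-1)$, where $S(j)\subseteq T_i(a_j)$, such that $S(0)$ consists of one node (the \textit{root}) and, for $j<h-1$, the set $S(j+1)$ consists of exactly one extension of $s\con p$ for each $s\in S(j)$ and each $p\in[b_i]$. Its \textit{height} is $h=|A|$. If $\bfS=(S_1,\dots,S_d)$ is a tuple of strong subtrees with the same level set, then its root is the tuple of their roots, and its level product is $\otimes\bfS=\bigcup_j S_1(j)\times\dots\times S_d(j)$.

For $t\in T_i$ with $|t|\leq\min A$, let $\str^i_A(t)$ be the set of strong subtrees of $T_i$ with level set $A$ whose root extends or equals $t$. This set is finite and nonempty, and by homogeneity its size depends on $t$ only through $|t|$. We put
\[ \str_A=\str^1_A(\varnothing)\times\dots\times\str^d_A(\varnothing), \]
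and $\dens(\cE)=|\cE|/|\str_A|$ for $\cE\subseteq\str_A$. The following two facts are immediate from the definitions. In both, $t\in T_i(n)$ and $n<\min A$.
\begin{enumerate}
\item[(S1)] The sets $\str^i_A(t\con p)$, $p\in[b_i]$, partition $\str^i_A(t)$ into parts of equal size.
\item[(S2)] The map $(S_p)_{p\in[b_i]}\mapsto\{t\}\cup\bigcup_pS_p$ is a bijection from $\prod_{p\in[b_i]}\str^i_A(t\con p)$ onto $\str^i_{\{n\}\cup A}(t)$.
\end{enumerate}

\section{Outline of the argument}

We build the level set starting from its largest element, and we count subtrees at every stage. Suppose that $\cE\subseteq\str_A$ is a family of tuples whose level products lie in $D$. To add a new root $\bft\in D$ we need a strong subtree above each $t_i\con p$, chosen so that all $B$ tuples with one of these subtrees in each coordinate belong to $\cE$. Let $Q(\bft)$ be the probability that a random choice has this property.

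There is no direct lower bound for $Q$. We therefore compare it with the probability $P(\bft)$ of the same event when the subtrees are only required to lie above $t_i$. Convexity bounds $P(\varnothing)$ from below. In Step 1 we show that the average of $P$ over the immediate successors of $\bft$ is always at least $P(\bft)$, and is larger by a constant factor if $Q(\bft)$ is negligible. Since $P\leq 1$, such gains cannot occur too often. So if the roots of the members of $\cE$ have many predecessors in $D$, then $Q$ cannot be negligible on all these predecessors. This is Step 2, which we apply $k-1$ times.

\section{Step 1: counting boxes}

In this section we fix a nonempty finite set $A\subseteq\nn$ and a family $\cE\subseteq\str_A$. An \textit{array} is a family $(S_{i,p})$, indexed by $1\leq i\leq d$ and $p\in[b_i]$, with $S_{i,p}\in\str^i_A(\varnothing)$. The entries $S_{i,p}$, $p\in[b_i]$, form its $i$-th \textit{row}. We call the array a \textit{box} if
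\[ \bfS_\omega:=(S_{1,\omega_1},\dots,S_{d,\omega_d})\in\cE \quad\text{for every }\omega\in\Omega. \]
Entries are allowed to coincide, and the entries of a random array are always chosen independently. For $\bft=(t_1,\dots,t_d)\in\otimes\bfT$ with $|\bft|\leq\min A$, let
\begin{itemize}
\item $P(\bft)$ be the probability that random $S_{i,p}\in\str^i_A(t_i)$ form a box.
\end{itemize}
If $|\bft|<\min A$, then we also put $P^+(\bft)=\ave_{\omega\in\Omega}P(\bft\con\omega)$ and let
\begin{itemize}
\item $Q(\bft)$ be the probability that random $S_{i,p}\in\str^i_A(t_i\con p)$ form a box.
\end{itemize}

\begin{lem} \label{l3}
The following hold.
\begin{enumerate}
\item[(i)] $P(\varnothing)\geq\dens(\cE)^B$.
\item[(ii)] If $|\bft|<\min A$, then
\[ P(\bft)\leq P^+(\bft) \quad\text{and}\quad P(\bft)\leq\Big(1-\frac1M\Big)P^+(\bft)+\frac1M\,Q(\bft). \]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose all $S_{i,p}\in\str^i_A(\varnothing)$ at random. For $0\leq i\leq d$ let $\beta_i$ be the probability that $\bfS_\omega\in\cE$ for every $\omega$ with $\omega_{i+1}=\dots=\omega_d=0$. Thus $\beta_0=\dens(\cE)$ and $\beta_d=P(\varnothing)$. Let $i\geq 1$ and condition on all rows but the $i$-th. These rows determine a set $C\subseteq\str^i_A(\varnothing)$ such that the event defining $\beta_{i-1}$ is ``$S_{i,0}\in C$'' and the event defining $\beta_i$ is ``$S_{i,p}\in C$ for all $p$''. If $a$ is the density of $C$ in $\str^i_A(\varnothing)$, then Jensen's inequality gives $\beta_i=\ave[a^{b_i}]\geq\ave[a]^{b_i}=\beta_{i-1}^{b_i}$. Part (i) follows.

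(ii) Consider the $M$ tuples $\pi=(\pi_1,\dots,\pi_d)$ of maps $\pi_i:[b_i]\to[b_i]$, and write $\pi(\omega)=(\pi_1(\omega_1),\dots,\pi_d(\omega_d))$. Let $\Lambda_\pi$ be the probability that random $S_{i,p}\in\str^i_A(t_i\con\pi_i(p))$ form a box. Then $\Lambda_{\mathrm{id}}=Q(\bft)$, and $\ave_\pi\Lambda_\pi=P(\bft)$ by (S1). We claim that
\begin{equation} \label{eGCS}
\Lambda_\pi\leq\Gamma_\pi:=\ave_{\omega\in\Omega}P\big(\bft\con\pi(\omega)\big).
\end{equation}

Condition again on all rows but the $i$-th. They determine a set $C$ such that the array is a box if and only if $S_{i,p}\in C$ for all $p$. Let $a_p$ be the proportion of elements of $\str^i_A(t_i\con\pi_i(p))$ which lie in $C$. By the inequality of arithmetic and geometric means, the conditional probability of a box is
\[ \prod_{p\in[b_i]}a_p\leq\ave_{p\in[b_i]}\,a_p^{b_i}. \]
Now $a_p^{b_i}$ is the conditional probability of a box when $\pi_i$ is replaced by the constant map with value $\pi_i(p)$. Hence $\Lambda_\pi$ does not decrease if we make this replacement and average over $p\in[b_i]$. Do so for $i=1,\dots,d$ in turn. We obtain \eqref{eGCS}, because the tuple of constant maps with value $\pi(\omega)$ gives the probability $P(\bft\con\pi(\omega))$.

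For fixed $\omega$ and random $\pi$, the point $\pi(\omega)$ is uniformly distributed in $\Omega$. So $\ave_\pi\Gamma_\pi=P^+(\bft)$, and clearly $\Gamma_{\mathrm{id}}=P^+(\bft)$ as well. By \eqref{eGCS} all the differences $\Gamma_\pi-\Lambda_\pi$ are nonnegative. Keeping only the one with $\pi=\mathrm{id}$, we get
\[ P^+(\bft)-P(\bft)=\ave_\pi(\Gamma_\pi-\Lambda_\pi)\geq\frac1M\big(P^+(\bft)-Q(\bft)\big)\geq 0, \]
which gives both inequalities in (ii).
\end{proof}

\section{Step 2: adding a root}

Fix a finite set $L\subseteq\nn$ and a set $D\subseteq\bigcup_{n\in L}\otimes\bfT(n)$. For $\bft\in\otimes\bfT$ let $v(\bft)$ be the number of proper initial segments of $\bft$ which belong to $D$. For nonempty $A\subseteq L$ and $r\in\nn$ put
\[ \cE(A,r)=\{\bfS\in\str_A:\ \otimes\bfS\subseteq D\text{ and the root $\bft$ of $\bfS$ satisfies }v(\bft)\geq r\} \]
and $\eta(A,r)=\dens(\cE(A,r))$.

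\begin{lem} \label{l4}
For every nonempty $A\subseteq L$ and all $r,s\in\nn$ we have
\[ \eta(A,r+s)^B\leq\Big(1-\frac1M\Big)^s+\frac1M\sum_{n\in L,\ n<\min A}\eta(\{n\}\cup A,r). \]
\end{lem}

\begin{proof}
Let $m=\min A$ and $\gamma=1-1/M$, and define $P$ and $Q$ as in \S 4 for the family $\cE=\cE(A,r+s)$. Let $G=\{\bft\in D:v(\bft)\geq r\}$, and let $u(\bft)$ be the number of proper initial segments of $\bft$ which belong to $G$. Put
\[ F_n=\ave_{\bft\in\otimes\bfT(n)}\,\gamma^{u(\bft)}P(\bft)\quad(n\leq m), \qquad q_n=\ave_{\bft\in\otimes\bfT(n)}\,\mathbf{1}_G(\bft)Q(\bft)\quad(n<m). \]
Note that $u(\bft\con\omega)=u(\bft)+\mathbf{1}_G(\bft)$. Using the first inequality of Lemma \ref{l3}(ii) when $\bft\notin G$, and the second when $\bft\in G$, we get for $|\bft|<m$ that
\[ \gamma^{u(\bft)}P(\bft)\leq\ave_{\omega\in\Omega}\,\gamma^{u(\bft\con\omega)}P(\bft\con\omega)+\frac1M\,\mathbf{1}_G(\bft)Q(\bft). \]
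Averaging over $\otimes\bfT(n)$ gives $F_n\leq F_{n+1}+q_n/M$. Since $F_0=P(\varnothing)$, Lemma \ref{l3}(i) yields
\begin{equation} \label{etel}
\eta(A,r+s)^B\leq F_0\leq F_m+\frac1M\sum_{n<m}q_n.
\end{equation}
It remains to bound the terms on the right.

If $|\bft|=m$ and $P(\bft)>0$, then $\bft$ is the root of a member of $\cE$. So at least $r+s$ proper initial segments of $\bft$ lie in $D$. All but the $r$ shortest of them lie in $G$, whence $u(\bft)\geq s$. Therefore $F_m\leq\gamma^s$.

If $n\notin L$, then $q_n=0$. Let $n\in L$ with $n<m$. Choose $\bft\in\otimes\bfT(n)$ at random, then choose $S_{i,p}\in\str^i_A(t_i\con p)$ at random, and put $R_i=\{t_i\}\cup\bigcup_pS_{i,p}$. By (S2), the tuple $\bfR=(R_1,\dots,R_d)$ is uniformly distributed in $\str_{\{n\}\cup A}$. Its root is $\bft$, and
\[ \otimes\bfR=\{\bft\}\cup\bigcup_{\omega\in\Omega}\otimes\bfS_\omega. \]
With probability $q_n$ we have that $\bft\in G$ and that the array is a box, and in this case $\bfR\in\cE(\{n\}\cup A,r)$. Hence $q_n\leq\eta(\{n\}\cup A,r)$, and the lemma follows from \eqref{etel}.
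\end{proof}

\section{Proof of the main results}

We prove Theorems \ref{t1} and \ref{t2} together. Put
\[ K=2MB^k/\ee,\qquad \lambda=\lceil 2\log_2K\rceil,\qquad N=\lceil K\lambda\rceil. \]
Since $K\geq 16$, we have $N\leq 3K\log_2K$ and $\lambda\leq K$. In particular $K\lambda\leq K^2\leq 2^\lambda$, so that
\begin{equation} \label{eN}
N\leq 2^\lambda \quad\text{and}\quad \ee N\geq 2M\lambda B^k.
\end{equation}
Let $L$ and $D$ be as in Theorem \ref{t1} for this $N$. After shrinking both sets, we may assume that $|L|=N$ and $D\subseteq\bigcup_{n\in L}\otimes\bfT(n)$. Set $r_j=2M\lambda(B^k-B^j)$. We show, by induction on $j=1,\dots,k$, that there is $A_j\subseteq L$ with $|A_j|=j$ and
\begin{equation} \label{eind}
\eta(A_j,r_j)\geq 2^{-\lambda(B^j-1)}.
\end{equation}
This suffices, since any member of $\cE(A_k,r_k)$ is a tuple of strong subtrees as required.

For $j=1$, choose $\bfx\in\otimes\bfT(\max L)$ at random and consider its initial segments, including $\bfx$ itself. On average at least $\ee N$ of them lie in $D$, and at most $r_1$ of those in $D$ have $v<r_1$. Now $\eta(\{n\},r_1)$ is the probability that the initial segment of length $n$ lies in $D$ and has $v\geq r_1$. Hence, by \eqref{eN},
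\[ \sum_{n\in L}\eta(\{n\},r_1)\geq\ee N-r_1\geq 1. \]
One of the terms is at least $2^{-\lambda}\geq 2^{-\lambda(B-1)}$, and this gives $A_1$.

Suppose that $j<k$ and that $A_j$ has been found. Put $\theta=2^{-\lambda(B^{j+1}-B)}$, so that $\eta(A_j,r_j)^B\geq\theta$, and let
\[ s=r_j-r_{j+1}=2M\lambda B^j(B-1)\geq M\lambda B^{j+1}. \]
As $(1-1/M)^M\leq 1/2$, we have $(1-1/M)^s\leq 2^{-\lambda B^{j+1}}\leq\theta/2$. Lemma \ref{l4} with $A=A_j$ and $r=r_{j+1}$ now gives
\[ \sum_{n\in L,\ n<\min A_j}\eta(\{n\}\cup A_j,r_{j+1})\geq M\theta/2\geq\theta. \]
The sum has at most $2^\lambda$ terms, so one of them is at least $2^{-\lambda}\theta\geq 2^{-\lambda(B^{j+1}-1)}$. For the corresponding $n$, the set $A_{j+1}=\{n\}\cup A_j$ satisfies \eqref{eind}. This completes the induction and proves Theorems \ref{t1} and \ref{t2}. \qed

\section{Appendix: a lower bound}

A standard first moment argument shows that the exponential dependence on $k$ in Theorem \ref{t2} cannot be removed when $d\geq 2$.

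\begin{prop} \label{p5}
Let $b=\max_ib_i$. For every $k\geq 1$ and every $0<\ee\leq 1/2$ we have
\[ \udhl(b_1,\dots,b_d|k,\ee)>\frac{(B/b)^{k-1}}{5\ln B}. \]
\end{prop}

\begin{proof}
Let $N$ be the integer part of the right-hand side. We may assume that $N\geq 1$, and we put $L=\{1,\dots,N\}$. For each $n\in L$ choose a random subset of $\otimes\bfT(n)$ of size $\lceil B^n/2\rceil\leq 2B^n/3$, and let $D$ be the union of these sets.

If $D$ contains the level product of strong subtrees of height $k$, then it contains a set $X_1\times\dots\times X_d$, where $X_i\subseteq T_i(n)$ and $|X_i|=b_i^{k-1}$, for some $n\in L$. There are at most $NB^{Nb^{k-1}}\leq B^{2Nb^{k-1}}\leq e^{(2/5)B^{k-1}}$ such sets. Each has $B^{k-1}$ elements, and so lies in $D$ with probability at most $(2/3)^{B^{k-1}}$. Since $e^{2/5}<3/2$, some choice of $D$ contains none of them.
\end{proof}

Thus, for fixed $b_1,\dots,b_d$ and $\ee\leq 1/2$, the exponential growth rate of the numbers $\udhl(b_1,\dots,b_d|k,\ee)$ in $k$ lies between $B/b$ and $B$. We have not determined it for $d\geq 2$.

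\end{document}
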